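\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\begin{center}
{\Large\textbf{Weierstrass points of general Riemann surfaces\\ with a finite group action}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\noindent Abstract:

For every action of a finite group $G$ on a closed surface with orbit genus at least $68|G|^8$, we determine the number and the gap sequences of the Weierstrass points of a general invariant complex structure. The gap sequence at a fixed point is the smallest one that the stabilizer allows, and all other Weierstrass points have weight one. This gives an exact converse to the criteria of Schoeneberg and Lewittes. We deduce that a nontrivial cyclic subgroup $C$ of a non-abelian simple group $G$ can be the stabilizer of a non-Weierstrass point if and only if $G$ acts on $G/C$ with fixity $2$ or $4$.

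\vspace{0.5cm}

\section{Introduction}

A compact Riemann surface of genus $g\ge2$ has $g^3-g$ Weierstrass points, counted with their weights. Automorphisms give one of the few ways to locate any of them. By the criterion of Schoeneberg and Lewittes (\cite{Sch}, \cite{Le}), a nontrivial automorphism with five or more fixed points fixes only Weierstrass points. Magaard and V\"olklein applied this to Hurwitz curves in \cite{MV}.

The cases that the criterion leaves open led to the study of permutation groups of low \textbf{fixity}, where the fixity is the largest number of points fixed by a nontrivial element. The simple groups of fixity $2$ and $3$ are classified in \cite{MW2}, \cite{HW} and \cite{MW3}. Those of fixity $4$ were classified by Baumeister, H\"ahndel, Magaard, Salfeld and Waldecker (\cite{BHMSW}). Arbitrary groups of fixity $4$ are treated in \cite{BHMMW}, and actions on surfaces in \cite{SW}. This work shows where the criterion does not apply, but it does not decide whether the points in question are Weierstrass points. Here we decide this for all finite groups, for general surfaces of large orbit genus, and we describe all the other Weierstrass points as well.

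\smallskip
Fix a faithful, orientation-preserving action of a finite group $G\ne1$ on a closed surface of genus $g\ge2$. Its \textbf{orbit genus} $h$ is the genus of the quotient. The invariant complex structures form a connected complex manifold $\mathcal T$, namely the fixed locus of $G$ in Teichm\"uller space (see \cite{Ha}). A statement holds for a \textbf{general} $X\in\mathcal T$ if it holds outside a proper closed analytic subset.

Let $P\in X$. Its stabilizer $C$ is cyclic, say of order $n$, and $P$ is a \textbf{ramification point} if $n>1$. Let $c\in C$ be the element that rotates by $2\pi/n$ at $P$. For $1\le j\le n$ let $d_j$ be the multiplicity of $e^{2\pi ij/n}$ as an eigenvalue of $c^*$ on the holomorphic differentials, and set
\[
\Gamma(P):=\{j+ni\mid 1\le j\le n,\ 0\le i<d_j\},\qquad
w_0(P):=\sum_{a\in\Gamma(P)}a-\frac{g(g+1)}2 .
\]
These depend only on the topological action, by the Chevalley--Weil formula (7.1) below. Lewittes observed that exactly $d_j$ gaps at $P$ are congruent to $j$ modulo $n$. So $P$ has weight at least $w_0(P)$. Our main result is that, in large orbit genus, the group forces nothing beyond this.

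\begin{thm}\label{main}
Suppose that $h\ge68|G|^8$ and that $X\in\mathcal T$ is general. Then the following hold:
\begin{enumerate}
\item[(a)] The gap sequence at every ramification point $P$ is $\Gamma(P)$.
\item[(b)] All other Weierstrass points have weight $1$. Hence there are exactly $g^3-g-\sum_Pw_0(P)$ of them.
\end{enumerate}
\end{thm}

There is no restriction on the group, on the number of branch points or on the monodromy. In particular, the theorem determines the permutation action of $G$ on the Weierstrass points. For example, let $G=M_{11}$ act with large orbit genus and a single branch point, of order $11$. Then the $720$ ramification points have gaps $1,\dots,g-5,\,g-3,\,g-1,\,g,\,g+1,\,g+5$ and weight $12$, and there are $g^3-g-8640$ further Weierstrass points.

Some hypothesis on $h$ is needed, because every unramified double cover of a surface of genus $2$ is hyperelliptic. We have not tried to optimize the bound. For small $h$, and in particular for Hurwitz curves, we do not determine the exact weights, but we do bound the error.

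\begin{thm}\label{bounded}
There is a constant $c_0$, depending only on $|G|$, with the following property. For every action of $G$ and general $X\in\mathcal T$, every point $P\in X$ has weight at most $w_0(P)+c_0$.
\end{thm}

Next let $P$ be a ramification point. Consider a non-regular $C$-orbit on $X$, with stabilizer of order $n_i$, and let $c^{a_i}$ be the element that rotates by $2\pi/n_i$ at its points. The unordered tuple of the residues $a_i$ modulo $n$ is the \textbf{rotation datum} of $P$. The point $P$ itself contributes the entry $1$.

\begin{thm}\label{converse}
Let $P$ be a ramification point and consider the following rotation data:
\begin{enumerate}
\item[(1)] $(1,-1)$;
\item[(2)] $(1,1,-2)$, where $n\ge3$;
\item[(3)] $(1,-1,a,-a)$, where $a$ is coprime to $n$;
\item[(4)] $(1,2,3)$, where $n=6$.
\end{enumerate}
If the datum of $P$ is not in this list, then $P$ is a Weierstrass point of every $X\in\mathcal T$. If it is in the list and $h\ge68|G|^8$, then $P$ is not a Weierstrass point of a general $X\in\mathcal T$.
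\end{thm}

Together with the classifications above, this shows which low fixity actions of simple groups give non-Weierstrass points.

\begin{thm}\label{simple}
Let $G$ be a finite non-abelian simple group and let $1\ne C\le G$ be cyclic. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ acts on a compact Riemann surface of genus at least $2$ such that $C$ is the stabilizer of a point that is not a Weierstrass point.
\item[(b)] $G$ acts with fixity $2$ or $4$ on $G/C$.
\end{enumerate}
\end{thm}

By \cite[Theorem 1.3]{BHMSW} and \cite[Table 3]{BHMMW}, the possibilities in (b) are as follows.

\begin{center}
\begin{tabular}{l|l|l}
Group $G$ & $|C|$ for fixity $2$ & $|C|$ for fixity $4$\\ \hline
$\PSL_2(q)$, $q\ge4$ & $(q\pm1)/(2,q-1)$ & $(q\pm1)/4$, if integral and $q\ge7$\\
 & & $2$, if $q=8$\\
$\PSL_3(4)$ & $5$ & \\
$\mathrm{Sz}(q)$, $q\ge8$ & $q-1$ & $q\pm\sqrt{2q}+1$\\
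$\mathrm{PSp}_4(q)$, $q\ge3$ & & $(q^2+1)/(2,q-1)$\\
$\mathrm{P}\Omega_8^-(q)$ & & $(q^4+1)/(2,q-1)$\\
${}^3D_4(q)$ & & $q^4-q^2+1$\\
${}^2G_2(q)$, $q\ge27$ & & $(q-1)/2$\\
$\mathrm{Alt}_7$, $\mathrm{PSU}_4(3)$, $M_{11}$, $M_{22}$ & & $5$\\
$J_1$ & & $15$
\end{tabular}
\end{center}

Much earlier work gives lower bounds for the weights of fixed points. Restrictions on automorphisms that fix a non-Weierstrass point were found by Lewittes, Guerrero and Yoshida (\cite{Le}, \cite{Gu}, \cite{Yo}), and we claim no novelty for the first assertion of Theorem \ref{converse}. Further bounds, with cases of equality for cyclic covers of the sphere, can be found in \cite{To}, \cite{Pe} and \cite{WKS}. Our contribution is the matching upper bound for arbitrary groups. Without a group, it is classical that a general surface has only Weierstrass points of weight $1$. For limits of Weierstrass points on singular curves we refer to \cite{EH}, \cite{EM} and \cite{CEG}.

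\smallskip
Section 2 reduces Theorem \ref{main} to the construction of a single surface. Section 3 explains the strategy and proves the estimates that we need. The central argument, on a singular curve, is in Section 4. In Section 5 we pass to a nodal curve, and in Section 6 we smooth it and prove Theorems \ref{main} and \ref{bounded}. The other two theorems are proved in Section 7. Only Theorem \ref{simple} depends on the classification of finite simple groups.

\section{Preliminaries}

Throughout, $N:=|G|\ge2$. A superscript $\psi$ denotes the eigenspace for a character $\psi$ of a cyclic group, and $\chi$ denotes the Euler characteristic of a sheaf. Let $V$ be a space of sections of a line bundle. For an effective divisor $A$, we write $V(-A)$ for the subspace of sections that vanish on $A$. The Wronskian divisor $W(V)$ has multiplicity $\sum_i(o_i-i)$ at a point where the orders of vanishing are $o_0<o_1<\cdots$.

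Suppose that $G$ acts on a compact Riemann surface $Z$, that $S$ is a finite (possibly empty) union of regular orbits, and that $V\le H^0(K_Z+S)$ is a $G$-invariant subspace of dimension $g$. Orders of vanishing refer to the bundle $K_Z+S$. We define $d_j$, $\Gamma(P)$ and $w_0(P)$ as in the introduction, using $V$ in place of the holomorphic differentials.

\begin{lemma}[Lewittes]\label{lew}
Let $P$ be a ramification point with stabilizer $C$ of order $n$. Then $P$ has multiplicity at least $w_0(P)$ in $W(V)$, and the following are equivalent:
\begin{enumerate}
\item[(a)] The multiplicity is $w_0(P)$.
\item[(b)] $\{1+\ord_P\omega\mid0\ne\omega\in V\}=\Gamma(P)$.
\item[(c)] $V^\psi(-nd_\psi P)=0$ for all characters $\psi$ of $C$, where $d_\psi:=\dim V^\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a coordinate $z$ at $P$ in which $C$ acts linearly. An element of the $j$-th eigenspace involves only terms $z^{a-1}dz$ with $a\equiv j$ modulo $n$. So exactly $d_j$ of the numbers in (b) are congruent to $j$. They are as small as possible if and only if none of them exceeds $nd_j$.
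\end{proof}

\begin{definition}
Set $W^\circ(V):=W(V)-\sum_Pw_0(P)P$. We say that $V$ is \textbf{good} if $W^\circ(V)$ is reduced and contains neither a ramification point nor a point of $S$. A surface $X\in\mathcal T$ is good if $H^0(K_X)$ is good.
\end{definition}

The numbers $d_j$ are constant in connected families, so the effective divisors $W^\circ$ vary holomorphically. Hence the surfaces that are not good form a closed analytic subset of $\mathcal T$. For Theorem \ref{main} it therefore suffices to find one good surface. For the same reason, it suffices to prove the inequality in Theorem \ref{bounded} for one $X\in\mathcal T$.

The next lemma uses a pigeonhole argument of Dunfield and Thurston (\cite[Section~6]{DT}).

\begin{lemma}\label{handles}
Suppose that $h\ge N$ and set $m:=h-N+1$. Then $G$ acts on a closed connected surface $Z$, with orbit genus $N-1$, such that the following holds. Whenever $x_1,x_1',\dots,x_m,x_m'\in Z$ lie in distinct regular orbits, attaching a tube from $\gamma x_i$ to $\gamma x_i'$ for all $i$ and all $\gamma\in G$ gives an action that is topologically equivalent to the given one.
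\end{lemma}

\begin{proof}
Consider the ribbon graph with two vertices joined by $2h+1$ edges, with the same cyclic order at both vertices. Its thickening has genus $h$ and one boundary component, so we can embed it in the quotient surface away from the branch points. Any three of its edges thicken to a one-holed torus.

Choose a lift of each vertex. Path lifting then labels every edge by an element of $G$. As $2h+1>2N$, three edges have the same label, and the cover is trivial over the corresponding one-holed torus. Replacing this torus and its $N$ lifts by discs gives a connected surface with orbit genus $h-1$. Doing this $m$ times gives $Z$ and proves the assertion for one choice of points.

Any two choices are joined by a path of choices. Such a path gives an isotopy of $Z/G$ that fixes the branch points, and this isotopy lifts equivariantly to $Z$.
\end{proof}

\section{Strategy and tools}

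By Lemma \ref{handles}, the surfaces in $\mathcal T$ degenerate to $Z$ with pairs of points identified. We degenerate further, so that the points are identified in a bounded number of large blocks. The differentials on the resulting curve are defined by a bounded number of residue conditions, and we will show that these behave like generic linear conditions.

For this we need estimates on $Z$ that do not depend on the number of branch points. We obtain them by differentiating with respect to the branch points, using generalized Wronskians as in \cite{Ro}. They are close in spirit to the near-semistability of isomonodromic deformations proved by Landesman and Litt (\cite{LL}).

\begin{hyp}\label{hypZ}
Suppose that $G$ acts faithfully on a compact Riemann surface $Z$, with quotient map $\pi:Z\to Y$, and that $Y$ has genus $e\ge0$. Set $\kappa:=2e+3$. Fix a point $y_0\in Y$ that is not a branch point. For $s\ge0$ set $M:=\cO_Y(sy_0)$ and $L:=K_Z\otimes\pi^*M$.
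\end{hyp}

A \textbf{test pair} $(A,\psi)$ consists of an effective divisor $A$ of degree $k>0$ and a character $\psi$ of a group $C$, of one of the following forms:
\begin{itemize}
\item $A=kP$, where $P\in Z$ is any point, $C=G_P$, and $|C|$ divides $k$;
\item $A=ix+jx'$, where $x$ and $x'$ lie in distinct regular orbits, and $C=1$.
\end{itemize}
We set $n:=|C|$ and $r:=N/n$. The $r$ translates of $A$ have disjoint supports. We also set $\Omega:=H^0(L(-A))^\psi$ and
\[
\varepsilon:=\chi\bigl((\pi_*L(-A))^\psi\bigr)=\dim H^0(L)^\psi-\dim H^1(L)^\psi-k/n .
\]

\begin{prop}\label{zero}
Suppose that Hypothesis \ref{hypZ} holds. After a suitable small displacement of the branch points, the following hold for all $s$ and all test pairs:
\begin{enumerate}
\item[(a)] If $\varepsilon>\kappa r^2$, then $H^0(L)^\psi\to H^0(L|_A)^\psi$ is surjective.
\item[(b)] If $\varepsilon<-\kappa N^2$, then $\Omega=0$.
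\item[(c)] If $\varepsilon\ge0$ and $s>N\varepsilon+\kappa N^4$, then the sum $\sum_{\gamma\in G/C}\gamma\Omega$ in $H^0(L)$ is direct.
\end{enumerate}
\end{prop}

For the proof, let the branch points $t_1,\dots,t_b$ move in disjoint coordinate discs that avoid $y_0$. Let $U$ be the product of these discs (a point if $b=0$). The resulting covers $Z_t$ form a connected complex manifold $\cZ$ with a $G$-cover $\pi:\cZ\to Y\times U$. It is branched along the \textbf{branch graphs} $y=t_i$, with local equations $z^{n_i}=y-t_i$.

By Riemann--Roch there is a meromorphic vector field $\theta\neq0$ on $Y$ that is holomorphic outside $y_0$ and has a pole of order at most $3e$ there. It has at most $e+2$ zeros.

\begin{lemma}\label{wronski}
Let $\Lambda$ be a divisor on $\cZ$ whose support lies over the branch graphs, over $y_0$ and the zeros of $\theta$, and over at most two further graphs of holomorphic maps $U\to Y$. Let $F_1\ne0$ be a finite-dimensional complex space of sections of $\cO(\Lambda)$. Let $F$ be the span of its $G$-translates, and set $\rho:=\dim F$.

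Let $\cK_t$ be the sheaf on $Y$ of those $G$-homomorphisms from $F$ to meromorphic functions on $Z_t$ that map $F_1$ into $\pi_*\cO(\Lambda|_{Z_t})$. Then $\chi(\cK_t)>-\kappa\rho^2$ for some $t\in U$.
\end{lemma}

\begin{proof}
The generic fibre of $\pi_*\cO_{Z_t}$ is the regular representation, so $\cK_t$ is a vector bundle of rank $\rho$. Let $\Sigma$ be the sum of the graphs in the statement, including the constant ones but not the branch graphs. There are at most $e+5$ of them. After shrinking $U$, we may suppose that distinct graphs are disjoint.

Write $\theta=\theta(y)\partial_y$ in the coordinate discs, and consider the vector fields
\[
\delta_0:=\theta+\sum_{i=1}^b\theta(t_i)\,\partial_{t_i},\qquad \delta_i:=\partial_{t_i}\quad(1\le i\le b)
\]
on $Y\times U$. They lift to $G$-invariant meromorphic vector fields on $\cZ$ that generically span the tangent space. The fields $\delta_0$, $(y-t_i)\delta_i$ and $\delta_j$ for $j\ne0,i$ are tangent to the $i$-th branch graph. So their lifts do not lower the order of a function along the ramification divisor above it. Set
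\[
H_0:=3e(\{y_0\}\times U)+\Sigma,\qquad H_i:=\{y=t_i\}+\Sigma .
\]
Then $\delta_i\cO(\Lambda')\subseteq\cO(\Lambda'+\pi^*H_i)$ for every divisor $\Lambda'$ supported over our graphs. Each $H_i$ has degree at most $2\kappa$ on $Y\times\{t\}$.

Let $f=(f_1,\dots,f_\rho)$ be a basis of $F$. Over the field of meromorphic functions on $\cZ$, let $\mathcal N_j$ be the span of the vectors $Df$, where $D$ is a product of at most $j$ of the $\delta_i$. Suppose that $\mathcal N_j=\mathcal N_{j+1}$. Then $\mathcal N_j$ is stable under all $\delta_i$, so they annihilate its reduced echelon basis, which is therefore constant. As the $f_i$ are linearly independent over $\C$, this forces $\dim\mathcal N_j=\rho$. Hence there are products $D_0,\dots,D_{\rho-1}$, where $D_j$ has length at most $j$, such that $\det(D_jf_i)\ne0$.

For general $t$, the map $D_j|_F$ gives a section of $\cK_t$ twisted by an effective divisor of degree at most $2\kappa j$, and these $\rho$ sections are generically independent. Therefore $\deg\cK_t\ge-\kappa\rho(\rho-1)$. Now Riemann--Roch gives $\chi(\cK_t)\ge-\kappa\rho^2+(e+4)\rho$.
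\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
We show that the assertions hold for almost all $t\in U$. There are countably many choices for the discrete data, so we fix them. The pairs $(t,A)$ for which a given assertion fails are defined by rank conditions on holomorphic matrices. They form a countable union of locally closed complex submanifolds, on each of which the spaces of sections and relations involved form vector bundles.

Assume that the image of this set in $U$ does not have measure zero. By Sard's theorem we can shrink $U$ so that the assertion fails for all $t$, with $A$ depending holomorphically on $t$, and so that the sections witnessing the failure extend over $\cZ$.

\smallskip
Suppose that (a) fails. By Serre duality there is a $\psi^{-1}$-eigenvector $f$ in $H^0(\pi^*M^{-1}(A))$ that does not lie in $H^0(\pi^*M^{-1})$. As sections of $\pi^*M^{-1}$, its $r$ translates have nonempty, disjoint sets of poles, so they are linearly independent. We apply Lemma \ref{wronski} with $F_1=\C f$ and $\Lambda=A-s\pi^*y_0$. Then $F=\Ind_C^GF_1$, so $\cK_t=(\pi_*\cO(\Lambda|_{Z_t}))^{\psi^{-1}}$. Serre duality gives $\chi(\cK_t)=-\varepsilon$. Hence $\varepsilon<\kappa r^2$, which is a contradiction.

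\smallskip
If (b) fails, then let $F_1$ be spanned by one nonzero family of elements of $\Omega$. If (c) fails, then take a nontrivial relation $\sum_\gamma\gamma\omega_\gamma=0$ between such families, and let $F_1$ be spanned by the $\omega_\gamma$. Set $p:=\dim F_1\le N$. By Maschke's theorem $\Ind_C^GF_1\cong F\oplus Q$ for some $G$-module $Q$, and $Q\ne0$ in the second case. Contraction with the lift of $\theta$ turns differentials into functions, equivariantly, so Lemma \ref{wronski} applies.

The bundle $\cK_t$ is the kernel of the restriction map
\[
\Hom_G(F,\pi_*L)\longrightarrow\Hom_C(F_1,L|_A).
\]
This map of sheaves is surjective. Indeed, if $P$ lies in the support of $A$, then the stalk of $\pi_*L$ at $\pi(P)$ is induced from the stalk $L_P$. So the stalk on the left is $\Hom_C(F,L_P)$, and this maps onto $\Hom_C(F_1,L_P)$ by Maschke's theorem. The target has length $pk/n$, and $\Hom_G(\Ind_C^GF_1,\pi_*L)$ is a sum of $p$ copies of $(\pi_*L)^\psi$. Therefore
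\[
p\varepsilon=\chi(\cK_t)+\chi\bigl(\Hom_G(Q,\pi_*K_{Z_t})\otimes M\bigr)
\ge 1-\kappa(pr)^2+s\dim Q-\dim Q^G .
\]
For the inequality we used that $H^1(K_{Z_t})$ is the trivial module.

In case (b) we have $p=1$ and $\dim Q^G\le1$, so $\varepsilon\ge-\kappa N^2$. In case (c) we have $Q\ne0$ and $s\ge1$, so $N\varepsilon\ge s-\kappa N^4$. Both conclusions are contradictions.
\end{proof}

\section{The case where all blocks are large}

\begin{hyp}\label{hypmain}
Suppose that $h\ge68N^8$, and let $Z$ and $m$ be as in Lemma \ref{handles}. Thus $e=N-1$ and $\kappa=2N+1$. Give $Z$ an invariant complex structure for which the conclusions of Proposition \ref{zero} hold. Set $l:=4N^2$ and $s:=m+l$. As $s\ge h$, we can fix integers $s_1,\dots,s_l\ge17N^6$ with sum $s$.
\end{hyp}

We keep this hypothesis in this section and the next. A \textbf{configuration} $T$ is a sequence of \textbf{blocks} $T_j$, each an ordered set of at least two points of $Z$, such that all these points lie in distinct regular orbits and $\sum_j(|T_j|-1)=m$. Its \textbf{type} is the sequence of block sizes. The configurations of a given type form an irreducible variety. Let $S$ be the union of the orbits that meet $T$, and set
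\[
V(T):=\Bigl\{\omega\in H^0(K_Z+S)\ \Big|\ \sum_{x\in\gamma T_j}\res_x\omega=0\text{ for all $j$ and all }\gamma\in G\Bigr\}.
\]

Let $\omega_{x,x'}$ denote a differential of the third kind with residues $1$ and $-1$ at $x$ and $x'$, and choose a spanning tree on each block. A basis of $V(T)$ modulo $H^0(K_Z)$ is given by the $\omega_{\gamma x,\gamma x'}$, where $\gamma\in G$ and $\{x,x'\}$ is an edge. So $\dim V(T)=g_Z+Nm=g$, where $g_Z$ is the genus of $Z$.

We call $T$ good if $V(T)$ is good. For distinct points $x,x'$ of a block we also consider the condition
\begin{equation}\tag{$*$}
V(T)(-ix-jx')=0\quad\text{for all }i,j\ge0\text{ with }i+j=g .
\end{equation}
Both goodness and $(*)$ are Zariski open conditions on configurations of a given type.

\begin{prop}\label{large}
A general configuration of type $(s_1,\dots,s_l)$ is good, and it satisfies $(*)$ for any two points in the same block.
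\end{prop}

It suffices to find one such configuration. We look for it in the variety $B_M$ of configurations of this type for which the divisor $\pi(T)$ lies in $|M|$. Choose two positions in one block. Let $B\subseteq B_M$ be a nonempty subvariety obtained by prescribing the points $x,x'$ in these positions, and set $y:=\pi(x)$ and $y':=\pi(x')$. Then $B$ is \'etale over an open subset of $|M(-y-y')|$, so it is smooth of dimension $s-e-2$.

Let $\widehat B$ be the variety of pairs $(T,\sigma)$, where $T\in B$ and $\sigma\in H^0(M)$ has divisor $\pi(T)$. Then $\sigma\in H^0(M(-y-y'))$ is a local coordinate on $\widehat B$.

Let $E\le\C[G]^l$ be the submodule where the sum of all $Nl$ coordinates is zero. Division by $\sigma$ identifies $L$ with $K_Z+S$. Under this identification, $V(T)$ is the kernel of the surjective $G$-homomorphism
\[
\varphi_{T,\sigma}:H^0(L)\longrightarrow E,\qquad
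\omega\longmapsto\Bigl(\sum_{z\in\gamma T_j}\res_z\frac{\omega}{\sigma}\Bigr)_{j,\gamma}.
\]
The spaces $H^0(L)$ and $E$ do not depend on $(T,\sigma)$. We use the following test pairs:
\begin{enumerate}
\item[(A1)] $A=nd_\psi P$, where $P$ is a ramification point, $\psi$ is any character of $G_P$ and $d_\psi=\dim V(T)^\psi$. Here $\varepsilon=\dim E^\psi$.
\item[(A2)] $A=ix+jx'$, where $i+j=g$. Here $\varepsilon=\dim E$.
\item[(A3)] $A=(g\pm1)w$, where $w$ is any point with trivial stabilizer. Here $\varepsilon=\dim E\mp1$.
\end{enumerate}

In all cases $\kappa r^2<rl-2\le\varepsilon\le Nl$. As $H^1(L)=0$, Proposition \ref{zero}(a) shows that $\dim\Omega=\varepsilon$. Moreover $s>N\varepsilon+\kappa N^4$, so by Proposition \ref{zero}(c) the $G$-module $R$ generated by $\Omega$ is induced from $\Omega$. Hence $\dim R\le4N^4$, and restriction of $\varphi_{T,\sigma}$ defines a map
\[
\Phi_A:\widehat B\longrightarrow\Hom_G(R,E)=\Hom(\Omega,E^\psi).
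\]
The equality is Frobenius reciprocity. It says that the symmetry imposes no condition on the linear map $\Omega\to E^\psi$. The kernel of this linear map is $V(T)^\psi(-A)$.

\begin{lemma}\label{submersion}
There is a dense Zariski open subset of $B$ over which $\Phi_A$ is a submersion for all the test pairs (A1)--(A3) simultaneously.
\end{lemma}

\begin{proof}
Suppose that the differential of $\Phi_A$ at $(T,\sigma)$ is not surjective, and take a nonzero linear form that annihilates its image. The coordinates with $\gamma=1$ embed $\Hom_G(R,E)$ in $(R^*)^l$, so the form is given by some $(\omega_1,\dots,\omega_l)\in R^l$. By the definition of $E$, a tuple whose entries all equal one $G$-invariant section gives the zero form. So our tuple is not of this kind. Differentiating the residues with respect to $\sigma$ gives
\begin{equation}\tag{4.1}
\sum_{j=1}^l\sum_{z\in T_j}\res_z\frac{\omega_j\,\dot\sigma}{\sigma^2}=0
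\quad\text{for all }\dot\sigma\in H^0(M(-y-y')).
\end{equation}

Near $z\in T_j$ the map $\pi$ is an isomorphism, so $\omega_j$ defines a germ of a section of $K_Y\otimes M$ at $\pi(z)$. These germs give a section of $K_Y\otimes M$ on the divisor $D:=2\pi(T)-y-y'$. The obstruction to extending it to $Y$ lies in
\[
H^1(K_Y\otimes M(-D))\cong H^0(M(-y-y'))^*,
\]
and by Serre duality it is the linear form in (4.1). So there is some $\eta\in H^0(K_Y\otimes M)$ with the following property:
\begin{equation}\tag{4.2}
\begin{gathered}
\text{for every $j$, the section $\omega_j-\pi^*\eta$ vanishes on $T_j$,}\\
\text{and it vanishes at least doubly on $T_j\setminus\{x,x'\}$.}
\end{gathered}
\end{equation}

Now we fix the test pair and the $\omega_j$, and we bound the dimension of the variety $I$ of pairs $(\eta,T)$, with $T\in B$, that satisfy (4.2). Differentiate the equation $(\omega_j-\pi^*\eta)(z)=0$, for $z\in T_j$, along a holomorphic arc in $I$. Either $z$ does not move or the zero is double, so $\dot\eta$ vanishes at $\pi(z)$. Hence $\dot\eta\in\sigma H^0(K_Y)$, which is a space of dimension $e$. By generic smoothness, the sections $\eta$ that occur in $I$ form a set of dimension at most $e$.

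For each such $\eta$ there is some $j$ with $\omega_j\ne\pi^*\eta$. Then (4.2) leaves only finitely many possibilities for the block $T_j$, and the other blocks contain $s-s_j$ points. Therefore $\dim I\le e+s-17N^6$.

The test pairs depend on at most one parameter, and $\dim R^l\le16N^6$. So the configurations where some $\Phi_A$ is not a submersion form a constructible set of dimension at most $1+e+s-N^6$. This is less than $\dim B=s-e-2$, because $N^6>2N+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
We work over the open set from Lemma \ref{submersion}. Square matrices that are not invertible form a set of codimension $1$. So for (A1) and (A2), we have $V(T)^\psi(-A)=0$ outside a subset of positive codimension in $B$.

In (A3) the numbers of rows and columns differ by one, so the matrices that do not have maximal rank form a set of codimension $2$. Thus, for each $w$, we have
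\[
\dim V(T)(-(g-1)w)=1\quad\text{and}\quad V(T)(-(g+1)w)=0
\]
outside a subset of codimension at least $2$. These two conditions say that $w$ has multiplicity at most $1$ in $W(V(T))$. As $w$ moves on a curve, they hold for all $w$ at once outside a subset of positive codimension.

All the exceptional sets are constructible in $B_M$. Since $x,x'$ and their positions were arbitrary, each of them has positive codimension in $B_M$. Choose $T$ outside all of them. By Lemma \ref{lew}, the divisor $W^\circ(V(T))$ contains no ramification point. It is reduced by (A3), and it avoids $S$ by $(*)$ with $j=0$. So $T$ is good.
\end{proof}

\section{From large blocks to nodes}

A type is \textbf{intermediate} if it has the form $(s_1',\dots,s_l',2,\dots,2)$, where $2\le s_j'\le s_j$ and there are $\sum_j(s_j-s_j')$ additional pairs. This includes $(s_1,\dots,s_l)$ and $(2,\dots,2)$.

If one point of an additional pair tends to a point of one of the first $l$ blocks, then this block gains the other point of the pair. We call this \textbf{merging}. The basis in Section 4 shows that $V(T)$ varies holomorphically during a merging, and that its limit is the space attached to the merged configuration.

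\begin{lemma}\label{twopoints}
\begin{enumerate}
\item[(a)] A general configuration of intermediate type satisfies $(*)$ for any two points in a block of size at least $3$.
\item[(b)] A general configuration of type $(2,\dots,2)$ satisfies $V(T)(-ix-jx')=0$ for all blocks $\{x,x'\}$ and all $i,j\ge1$ with $i+j=g+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If one of these spaces is nonzero for a general configuration, then it is nonzero for all configurations of that type.

In (a), we merge all additional pairs into the first $l$ blocks so that we reach a general configuration of type $(s_1,\dots,s_l)$. As the block of $x$ and $x'$ has a third point, we can do this without any point tending to $x$ or $x'$. The space remains nonzero in the limit, contrary to Proposition \ref{large}.

In (b), we may suppose by symmetry that $\{x,x'\}$ is the first block. We merge one additional pair at $x$. One simple pole runs into $x$, so the limit configuration $T'$ satisfies $V(T')(-(i-1)x-jx')\ne0$. This contradicts (a).
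\end{proof}

\begin{prop}\label{nodal}
A general configuration of any intermediate type is good.
\end{prop}

\begin{proof}
We use induction on the number of additional pairs, starting with Proposition \ref{large}. Let $T$ be good, and let $x,x',x''$ be distinct points of a block such that $(*)$ holds for $x$ and $x'$. Let $z$ be a coordinate centred at $x$, and let $x_\lambda$ be the point $z=\lambda$. We obtain $T_\lambda$ from $T$ by removing $x'$ from its block and adding the pair $\{x_\lambda,x'\}$. It suffices to show that $T_\lambda$ is good for small $\lambda\ne0$.

Outside a small neighbourhood of the orbit of $x$, the divisor $W^\circ(V(T_\lambda))$ converges to $W^\circ(V(T))$. So by symmetry we only need to look near $x$.

On the block of $x$ in $T_\lambda$, choose the star with centre $x''$ as spanning tree. Then $V(T_\lambda)$ has a basis $f_1dz,\dots,f_gdz$, beginning with $\omega_{x,x''}$ and $\omega_{x_\lambda,x'}$, such that
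\[
f_1-\frac1z,\qquad f_2-\frac1{z-\lambda},\qquad f_3,\ \dots,\ f_g
\]
are holomorphic in $(z,\lambda)$ near the origin. For $\lambda=0$, the last $g-2$ differentials span $V(T)(-x-x')$. By $(*)$ with $(i,j)=(g-1,1)$, no nontrivial combination of $f_3,\dots,f_g$ vanishes to order $g-2$ or more at $x$. So $\Wr(f_3,\dots,f_g)$ does not vanish at the origin.

For $\lambda\ne0$, a local equation for $W(V(T_\lambda))$ is the holomorphic function
\[
\Delta(z,\lambda):=z^g(z-\lambda)^g\Wr(f_1,\dots,f_g).
\]
Since $x$ does not lie in $W(V(T))$, the function $\Delta(z,0)$ has order exactly $g$ at $0$.

We compute the linear term of $\Delta$ by multilinearity. Terms that do not involve both polar parts are divisible by $z^g$ or $(z-\lambda)^g$. We expand the remaining term along its first two columns. The derivatives of orders $a<a'\le g-1$ contribute a nonzero constant times
\[
z^g(z-\lambda)^g\bigl(z^{-a-1}(z-\lambda)^{-a'-1}-z^{-a'-1}(z-\lambda)^{-a-1}\bigr)
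\]
times a holomorphic minor. The displayed polynomial is homogeneous of degree $2g-2-a-a'$. This degree is at least $2$ unless $(a,a')=(g-2,g-1)$. In that case the polynomial is $\lambda$ and the minor is $\Wr(f_3,\dots,f_g)$.

Hence $\partial\Delta/\partial\lambda\ne0$ at the origin, and the zero set of $\Delta$ is a smooth curve $\lambda=z^gu(z)$ with $u(0)\ne0$. For small $\lambda\ne0$ we obtain $g$ simple zeros near $x$, and none of them is $0$ or $\lambda$. So $T_\lambda$ is good.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{bounded}}

\begin{proof}[Proof of Theorem \ref{main}]
We work under Hypothesis \ref{hypmain}. Let $T$ be a good configuration of type $(2,\dots,2)$ that satisfies Lemma \ref{twopoints}(b). For every block $\{x,x'\}$ and every $\gamma\in G$, identify $\gamma x$ with $\gamma x'$. This gives a curve $X_0$ with $Nm$ nodes, and $V(T)$ is the space of sections of its dualizing sheaf.

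Choose coordinates $u$ and $v$ at $x$ and $x'$, transport them by $G$, and smooth all nodes by the equation $uv=\tau$. Then $G$ acts on the resulting surfaces $X_\tau$, and by Lemma \ref{handles} the action has the given topological type. The spaces $H^0(K_{X_\tau})$ form a holomorphic vector bundle whose fibre at $\tau=0$ is $V(T)$.

The divisor $W(V(T))$ avoids the nodes, and its degree is
\[
g(2g-2)+g(g-1)(g_Z-1)=g^3-g-Nm\,g(g-1).
\]
So $X_\tau$ is good for small $\tau\neq0$, provided that $g(g-1)$ distinct Weierstrass points tend to each node. We now exhibit them (compare \cite{CEG} for the case of one node and no group).

Near a node, a holomorphic family of differentials has an expansion
\[
\sum_{a\in\mathbb Z}c_a(\tau)\,e_a\,\frac{du}u,\qquad
e_a:=\begin{cases}u^a&\text{if }a\ge0,\\ v^{-a}&\text{if }a<0.\end{cases}
\]
For $0\le j\le g-1$, the coefficients $c_a(0)$ with $-j\le a\le g-1-j$ vanish simultaneously exactly on $V(T)(-(g-j)x-(j+1)x')$. This space is zero by Lemma \ref{twopoints}(b). So these $g$ coefficients are coordinates on $H^0(K_{X_\tau})$ for small $\tau$.

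Fix $j$ with $1\le j\le g-1$, and take the basis $\omega_{-j},\dots,\omega_{g-1-j}$ that is dual to these coordinates. Let $\beta$ be the coefficient $c_{g-j}(0)$ of $\omega_{-j}$. The previous paragraph, applied to $j-1$, shows that $\beta\neq0$. Now substitute
\[
\tau=\lambda^g,\qquad u=\lambda^j\xi,\qquad v=\lambda^{g-j}\xi^{-1}.
\]
Then $e_a$ is $\xi^a$ times a power of $\lambda$. The exponent of $\lambda$ is less than $j(g-j)$ if $-j<a<g-j$, equal to $j(g-j)$ if $a\in\{-j,g-j\}$, and greater otherwise.

We divide each basis element by a suitable power of $\lambda$ and let $\lambda$ tend to $0$. Up to the common factor $\xi^{-j-1}d\xi$, the basis converges locally uniformly on $\C^*$ to
\[
1+\beta\xi^g,\quad\xi,\quad\xi^2,\quad\dots,\quad\xi^{g-1}.
\]
The Wronskian of these functions is $\alpha_0+\alpha_1\xi^g$ with $\alpha_0\alpha_1\ne0$. So $X_\tau$ has $g$ distinct Weierstrass points where $|u|$ has order of magnitude $|\tau|^{j/g}$. As $j$ runs from $1$ to $g-1$, we obtain the required $g(g-1)$ points.

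Thus $\mathcal T$ contains a good surface. By Section 2 a general $X\in\mathcal T$ is good, and Lemma \ref{lew} gives the gap sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
By Theorem \ref{main} we may suppose that $h<68N^8$. Choose $Z\in\mathcal T$ as in Proposition \ref{zero}, where now $e=h$ and $s=0$. Then $\kappa=2h+3$ is bounded in terms of $N$.

Let $P\in Z$ have stabilizer of order $n$, and let $1\le j\le n$. The gaps at $P$ that are congruent to $j$ are the numbers $j+ni$, where $i$ runs through a set $I$ of $d_j$ non-negative integers. For $A=nuP$ and the corresponding character, $\varepsilon$ is $d_j-u$ or $d_j-u-1$. Proposition \ref{zero}(a) shows that $I$ contains all $i$ with $0\le i<d_j-\kappa N^2-2$. Part (b) shows that no element of $I$ exceeds $d_j+\kappa N^2$.

So $I$ arises from $\{0,\dots,d_j-1\}$ by increasing at most $\kappa N^2+2$ elements, each by at most $\kappa N^2+1$. Summing over $j$, we see that $P$ has weight at most $w_0(P)+N^2(\kappa N^2+2)^2$.
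\end{proof}

\section{Proof of Theorems \ref{converse} and \ref{simple}}

Let $P$ be a ramification point with stabilizer $C$ of order $n$ and rotation datum $(a_i)$. Then $\sum_i a_i\equiv0$ modulo $n$. We write $\langle\,\cdot\,\rangle$ for the fractional part and $[\,\cdot\,]$ for the least non-negative residue modulo $n$. The Chevalley--Weil formula (\cite{CW}) states that $d_n$ is the genus of $X/C$ and that
\begin{equation}\tag{7.1}
d_j=d_n-1+\mu_j\quad(1\le j<n),\qquad\text{where }\mu_j:=\sum_i\langle-ja_i/n\rangle .
\end{equation}
The $\mu_j$ are positive integers, and $\mu_j+\mu_{n-j}$ is the number of indices $i$ with $ja_i\not\equiv0$.

We also use the terminal lemma (see \cite{MS}): if $a_1,\dots,a_4$ are coprime to $n$ and $\sum_i\langle ja_i/n\rangle=2$ for all $1\le j<n$, then the $a_i$ fall into two pairs with sum $0$ modulo~$n$.

\begin{lemma}\label{list}
We have $w_0(P)=0$ if and only if the rotation datum of $P$ is listed in Theorem \ref{converse}.
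\end{lemma}

\begin{proof}
The set $\Gamma(P)$ is $\{1,\dots,g\}$ if and only if $d_1\ge\dots\ge d_n\ge d_1-1$. By (7.1), this means that
\[
2\ge\mu_1\ge\dots\ge\mu_{n-1}\ge1 .
\]
The listed data have this property. Indeed, $\mu_j=2$ holds for no $j$ in (1), exactly for $j<n/2$ in (2), for all $j$ in (3), and exactly for $j=1$ in (4), and all other $\mu_j$ are $1$.

Conversely, suppose that the inequalities hold. Then the datum has $\mu_1+\mu_{n-1}\in\{2,3,4\}$ entries. Two entries give (1). If there are four entries, then all $\mu_j$ equal $2$. So all entries are coprime to $n$, and the terminal lemma gives (3).

Now let the datum be $(1,a,a')$. The numbers $d:=(a,n)$ and $d':=(a',n)$ are coprime. Set $J:=\{j\mid\mu_j=2\}$. The sum $\mu_j+\mu_{n-j}$ is $3$ for exactly $n+1-d-d'$ values of $j$, and it is $2$ for the others. Hence
\[
J=\{1,\dots,t\},\qquad\text{where }t:=(n+1-d-d')/2 .
\]
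Moreover $\mu_j$ is the least integer that is at least $\langle-j/n\rangle+\langle-ja/n\rangle$. So $j\in J$ if and only if $0<[ja]<n-j$.

\smallskip
\textbf{Case 1:} $d=d'=1$.

Then $n=2t+1$. Let $0<u<n$ be the inverse of $a$ modulo $n$. If $0<iu<n$, then $n-iu\in J$ if and only if $n-iu<i$. Taking $i=1$ gives $u\le t$. Next let $i$ be minimal such that $iu>t$. Then $iu\le t+u\le2t$, so $n-iu\in J$ and
\[
2t+2\le iu+i\le t+u+t/u+1 .
\]
This forces $u\in\{1,t\}$. Hence $a\equiv1$ or $a\equiv-2$, and we have (2).

\smallskip
\textbf{Case 2:} $d\ne d'$.

We may suppose that $d>d'$. Set $\nu:=n/d\ge2$. Then $\nu\notin J$, so $t\le\nu-1$, which means that $(d-2)(\nu-1)\le d'-1$. As $d'$ divides $\nu$, there are two possibilities. The first is $d=3$ and $d'=\nu=2$, which gives (4). The second is $d=2$, $d'=1$ and $t=\nu-1$. Then some $j\in J$ satisfies $[ja]=n-2$, and this forces $j=1$. So $a\equiv-2$ and we have (2).
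\end{proof}

Theorem \ref{converse} follows at once from Lemma \ref{lew}, Lemma \ref{list} and Theorem \ref{main}(a).

\begin{proof}[Proof of Theorem \ref{simple}]
Suppose first that $C$ is the stabilizer of a non-Weierstrass point $P$. Then the datum of $P$ is listed in Theorem \ref{converse}, and in each case no nontrivial element of $C$ has more than four fixed points. So the fixity on $G/C$ is at most $4$. It is not $1$, because Frobenius groups are not simple.

Assume that the fixity is $3$. By \cite[Theorem 1.1]{MW3}, a cyclic point stabilizer in a simple group of fixity $3$ has order coprime to $6$. So $n\ge5$, and all entries of the datum are coprime to $n$. Hence all nontrivial elements of $C$ have the same fixed points, and $|N_G(C):C|=3$. The three fixed points in the orbit of $P$ contribute entries $1,u,u^2$, where $u^3\equiv1$ modulo $n$. Among any three entries of a datum of the form (2) or (3), two agree up to sign. So $u\equiv\pm1$ and then $u\equiv1$. But no listed datum with $n\ge5$ has three entries equal to $1$. This contradiction proves (b).

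\smallskip
Conversely, suppose that (b) holds, and let $C=\langle c\rangle$. Every element of $G$ is a product of commutators. So by Riemann's existence theorem, any finite list of nontrivial elements occurs as the list of local monodromies of actions of $G$ with arbitrarily large orbit genus. By Theorem \ref{converse}, it suffices to choose a list that gives a rotation datum of the form (3).

If the fixity is $2$, then some nontrivial element of $C$ fixes exactly two points of $G/C$. As $C$ is abelian and fixes one of them, it fixes both, and it is semiregular on the remaining points. We take two branch points with monodromies $c$ and $c^{-1}$. The datum is then $(1,u,-1,-u)$ for some unit $u$.

If the fixity is $4$, then $(G,|C|)$ appears in the last column of the table in the introduction, by \cite[Theorem 1.3]{BHMSW}. The normalizers are well known (see \cite{Atlas} and \cite{Wi}):
\begin{itemize}
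\item In $\PSL_2(q)$ with $q$ odd, $N_G(C)$ is dihedral of order $4|C|$. In $\PSL_2(8)$ it is elementary abelian of order $8$.
\item In ${}^2G_2(q)$ it is $C_2\times D_{q-1}$, and in $J_1$ it is $D_6\times D_{10}$.
\item In all other cases $N_G(C)/C$ is cyclic of order $4$, and its involution inverts $C$.
\end{itemize}
So $|N_G(C):C|=4$, and some element of $N_G(C)$ inverts $c$. Hence $C$ fixes exactly four points of $G/C$ and is semiregular on the others. We take a single branch point with monodromy $c$. The datum consists of the four exponents by which the elements of $N_G(C)/C$ act on $C$. As $-1$ is one of them, the datum has the form $(1,-1,a,-a)$.
\end{proof}

\end{document}
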